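\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Waring decomposition by interpolation]{Eigenvectors of tensors and Waring decomposition by elementary interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oeding and Ottaviani recover the Waring decomposition of a form from the kernel of a matrix. We give an elementary proof of their main theorem and of the rank bounds under which it applies to Koszul flattenings, using the interpolation polynomials of Lagrange and Newton. In four variables we find the exact bound, which corrects the one originally stated.
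\end{abstract}

\maketitle

\section{Introduction}

The problem behind this note is to write a given form as a sum of as few powers of linear forms as possible.

Let $V$ be a complex vector space with basis $e_0,\dots,e_n$ and dual coordinates $x_0,\dots,x_n$. The \emph{rank} of $f\in S^dV$ is the least $r$ for which
\begin{equation}\label{eq:f}
f=\sum_{i=1}^r c_iv_i^d,\qquad 0\ne v_i\in V,\quad 0\ne c_i\in\CC,
\end{equation}
and an expression of that length is a \emph{Waring decomposition}. Oeding and Ottaviani \cite{OO} look for the $v_i$ among the common eigenvectors of the tensors in the kernel of a matrix $P_f$.

Plane quintics already show how our proof works. A tensor is then a quadratic map $M\colon\CC^3\to\CC^3$, and $v$ is an eigenvector if $M(v)\wedge v=0$. The tensor
\[
M_0=x_1(x_1-x_0)e_1+x_2(x_2-x_0)e_2
\]
has seven eigenvectors $v_1,\dots,v_7$: three on the line $x_0=0$, and the vertices of the unit square in the chart $x_0=1$. Let $v_7=e_0+e_1+e_2$. The other six lie on no conic, so a tensor can take any values on them. They are also eigenvectors of
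\[
x_0x_1(e_0+e_1)\quad\text{and}\quad x_0x_2(e_0+e_2),
\]
whose values at $v_7$ are independent modulo $v_7$. Hence the seven classes $M(v_i)\bmod v_i$ can be prescribed freely. For $f=\sum v_i^5$ this forces $\rank P_f=14$, and the seven points are recovered from $M_0\in\ker P_f$. By semicontinuity the method works for the general quintic.

The main result of \cite{OO} is a decomposition algorithm, and its justification has two parts. The first is a criterion, \cite[Theorem 4.7]{OO}, which is Theorem~\ref{thm:main} below. (We follow the numbering of the arXiv version.) We read it off from one matrix factorization. This recasts the dimension count of \cite[Proposition 4.3]{OO} and removes its appeal to \cite[Proposition 5.4.1]{LO}. That step was already short, and we claim no new idea for it.

The difficulty lies in the second part, \cite[Theorems 3.5 and 5.4]{OO}, which shows that the hypotheses of the criterion are met and that the algorithm returns a unique answer. The original proofs use the Alexander--Hirschowitz theorem, the generic uniqueness theorem of Chiantini--Ciliberto, Mella and Ballico, the theory of weak defectivity, and \cite[Theorem 1.2.3]{LO}. They also need two cohomological inductions and a computer calculation. Our proof of the corresponding Theorem~\ref{thm:range} uses none of these. It consists of explicit point sets with block triangular interpolation matrices, and uniqueness is a conclusion instead of an input. Two of the original bounds need a correction, and we prove them in all the cases where they are true (Remark~\ref{rmk:compare}).

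Several ingredients come from earlier work. Angelini, Galuppi, Mella and Ottaviani \cite[\S3]{AGMO} also combine the criterion with semicontinuity from one example, which they find by computer. Uniqueness in the range of Theorem~\ref{thm:range}(1) is classical, by simultaneous diagonalization; see \cite{LRA} and \cite[\S2.1]{SLK}. That general points impose independent conditions on the bundles used here is known from work on resolutions of ideals of points \cite{GM,BG,La}. Lattice points attached to a monomial ideal, and the combinatorics of non-adjacent monomials, were used for such questions by Geramita, Gregory and Roberts \cite{GGR}; this is the closest antecedent of our method. Draisma \cite{Dr} cuts a lattice triangle into non-collinear triples to compute secant dimensions, and $M_0$ is a variant of the diagonal tensors of \cite{CS}. What we add is a choice of points and tensors for which both the independence and the base scheme can be seen directly. No result of these papers is assumed.

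Section~\ref{sec:statements} states the algorithm and the theorems. Section~\ref{sec:bundle} proves the criterion and reduces the rank bounds to examples, which are constructed in Section~\ref{sec:bounds}.

\section{Methods for tensor decomposition: bundles and Koszul flattenings}\label{sec:statements}

\subsection{The general algorithm}
View $f\in S^dV$ as a linear functional on forms of degree $d$, with $\langle v^d,g\rangle=g(v)$. For a vector bundle $E$ of rank $\rho$ on the space $\PP V$ of lines in $V$, define
\[
A_f\colon H^0(E)\to H^0(E^*(d))^*,\qquad
A_f(\sigma)(\tau)=\langle f,\tau(\sigma)\rangle .
\]

\begin{algorithm}[{\cite[Algorithm 4]{OO}}]\label{alg}
\hfill\par
\textbf{Input:} $f\in S^dV$ and the bundle $E$.
\begin{enumerate}
\item Compute the common zero scheme $Z'$ of the sections in $\ker A_f$. Stop if it is infinite.
\item If $[w_1],\dots,[w_s]$ are the points of $Z'$, solve the linear system $f=\sum_j c_jw_j^d$.
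\end{enumerate}
\par\textbf{Output:} The solutions with the fewest nonzero $c_j$.
\end{algorithm}

In \cite{OO} the algorithm also stops if $Z'$ is not reduced. We therefore include reducedness in our rank bounds.

\begin{theorem}\label{thm:main}
Suppose that $\rank A_f=\rho\cdot\rank f$. Then $Z'$ contains the points of every Waring decomposition of $f$. If $Z'$ is finite, Algorithm~\ref{alg} returns all the Waring decompositions of $f$. In particular, if its linear system has only one solution, this is the unique Waring decomposition.
\end{theorem}

\subsection{Eigenvectors of tensors}
Let $d=2m+1$ with $m\ge1$. Regard $H_a=\Hom(S^mV,\bw aV)$ as the space of homogeneous maps $V\to\bw aV$ of degree $m$. Fixing $\bw{n+1}V\simeq\CC$, the \emph{Koszul flattening} of $f$ is
\[
P_f\colon H_a\to H_{n-a}^*,\qquad
P_f(M)(N)=\langle f,\ M(x)\wedge x\wedge N(x)\rangle .
\]
The \emph{value} of $M\in H_a$ at $v$ will mean the class of $M(v)$ in $\bw a(V/\CC v)$, a space of dimension $\rho=\binom na$. It is zero exactly when $M(v)\wedge v=0$. We then say that $v$ is an \emph{eigenvector} of $M$, or that $M$ \emph{vanishes} at $[v]$. In other words, $M$ defines a section of $E=\bw aQ(m)$, where $Q$ is the quotient bundle.

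The Koszul algorithms \cite[Algorithms 3 and 5]{OO} are Algorithm~\ref{alg} with $P_f$ in place of $A_f$. Thus $Z'$ is defined by the equations $M(x)\wedge x=0$ for $M\in\ker P_f$. We say that the algorithm \emph{succeeds} on \eqref{eq:f} if $Z'$ is finite and reduced, and \eqref{eq:f} is both the only solution of the linear system and the only Waring decomposition of $f$.

\begin{theorem}\label{thm:range}
Let $f=\sum_{i=1}^rv_i^{2m+1}$ with $v_1,\dots,v_r$ general, and let $Z=\{[v_1],\dots,[v_r]\}$. The algorithm succeeds in the following cases.
\begin{enumerate}
\item $1\le a\le n$ and $r\le\binom{m+n}n$. Here $Z'=Z$.
\item $n=2$, $a=1$ and $2r\le m^2+4m+2$. Here $Z'=Z$ if $r\le\binom{m+2}2+\lfloor\frac{m+1}3\rfloor$.
\item $n=3$, $a=2$ and $3r\le h:=\frac12(m+1)(m+2)(m+4)$. Here $Z'=Z$.
\end{enumerate}
The bound in \textup{(3)} is exact for $m\ge2$: if $3r>h$, then $Z\not\subset Z'$.
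\end{theorem}

The proof is given in Section~\ref{sec:bounds}.

\begin{remark}\label{rmk:compare}
Part (1) contains \cite[Theorem 5.4(1),(2)]{OO}. For odd $n$, that result also uses the equations coming from $(\operatorname{im}P_f)^\perp$. These vanish on $Z$, by Lemma~\ref{lem:factor} applied to the transpose, so they are superfluous.

Part (2) contains \cite[Theorem 3.5]{OO}, where $Z'=Z$ is asserted for $r\le\binom{m+2}2+1$, except for the case $(m,r)=(1,4)$. That case is false: sums of four cubes have $12$ parameters and $\dim S^3\CC^3=10$, so the decomposition is not unique.

The bound of \cite[Theorem 5.4(3)]{OO} can be written $3r\le h+2m-6$. For $m\le4$ it is covered by part (3), since $h=120$ when $m=4$. For $m\ge5$ it is too large. For instance it allows $m=5$, $r=64$, where $h=189$, and the algorithm then misses a point of $Z$. (The form does have rank $64$, because $63\cdot4<\dim S^{11}\CC^4$ and secant varieties grow strictly until they fill the space.)
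\end{remark}

\section{The bundle method: proof of the criterion}\label{sec:bundle}

\subsection{A factorization}
Take any expression \eqref{eq:f}, minimal or not, and put $W=\bigoplus_iE_{[v_i]}$. The vectors $v_i$ trivialize the fibers of $\OO(d)$, so we have evaluation maps
\[
\ev\colon H^0(E)\to W,\qquad \ev'\colon H^0(E^*(d))\to W^*.
\]

\begin{lemma}\label{lem:factor}
We have $\rank A_f\le r\rho$, with equality if and only if $\ev$ and $\ev'$ are surjective. In that case $\ker A_f=\ker\ev$.
\end{lemma}

\begin{proof}
Since $A_f(\sigma)(\tau)=\sum_ic_i\,\tau(v_i)\big(\sigma(v_i)\big)$, the map $A_f$ is the composite
\[
H^0(E)\xrightarrow{\ \ev\ }W\xrightarrow{\ \operatorname{diag}(c_i)\ }W\xrightarrow{\ (\ev')^t\ }H^0(E^*(d))^*.
\]
The middle map is invertible and $\dim W=r\rho$. So the rank is at most $r\rho$, with equality exactly when the first map is surjective and the last is injective.
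\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a Waring decomposition, equality holds in the lemma. Hence every section in $\ker A_f$ vanishes at all its points. If $Z'$ is finite, every Waring decomposition is therefore a solution of the linear system. By the definition of rank, these are exactly the solutions with the fewest nonzero coefficients.
\end{proof}

The same proof applies to any embedded variety in place of $(\PP V,\OO(d))$. It also applies to $P_f$, because $(\omega,\eta)\mapsto\omega\wedge v\wedge\eta$ is a perfect pairing between $\bw a(V/\CC v)$ and $\bw{n-a}(V/\CC v)$. For $P_f$ the two evaluation maps are $\ev_a$ and $\ev_{n-a}$, where
\[
\ev_a\colon H_a\to\bigoplus_{i=1}^r\bw a(V/\CC v_i).
\]

\subsection{From examples to general forms}
Call $Z=\{[v_1],\dots,[v_r]\}$ \emph{$a$-independent} if $\ev_a$ is surjective. Let $\Bs_a(Z)\supseteq Z$ be the scheme defined by $M(x)\wedge x=0$ for all $M\in\ker\ev_a$.

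\begin{proposition}\label{prop:example}
Suppose that
\begin{enumerate}
\item[(i)] some set of $r$ points is $(n-a)$-independent;
\item[(ii)] some set $Z_0$ of $r$ points is $a$-independent, and $\Bs_a(Z_0)$ consists of $s$ reduced points imposing independent conditions on forms of degree $d$.
\end{enumerate}
Then the algorithm succeeds on a general sum of $r$ powers, and $Z'$ has at most $s$ points. In particular $Z'=Z$ if $s=r$.
\end{proposition}

\begin{proof}
We first check that the conditions are open. This is clear for independence. Over the open set $\mathcal U\subset(\PP V)^r$ of $a$-independent tuples, the spaces $\ker\ev_a$ form a vector bundle. So the schemes $\Bs_a(Z)$ are the fibers of a projective morphism $\pi\colon\mathcal B\to\mathcal U$. The image of its ramification locus is closed and misses $Z_0$. Away from this image, $\pi$ is finite with reduced fibers, and the fiber of $\pi_*\OO_{\mathcal B}(d)$ at $Z$ is $H^0(\OO_{\Bs_a(Z)}(d))$. By Nakayama's lemma, for $Z$ near $Z_0$ this space has dimension at most $s$ and is spanned by forms of degree $d$.

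Since $(\PP V)^r$ is irreducible, a general $Z$ has all these properties at once. Lemma~\ref{lem:factor} gives $\rank P_f=r\rho$ and $Z'=\Bs_a(Z)$, and its inequality rules out any shorter expression for $f$. Thus Theorem~\ref{thm:main} applies. The $d$-th powers of the points of $Z'$ are linearly independent, so the linear system has only one solution.
\end{proof}

\section{Rank bounds for the success of the algorithm}\label{sec:bounds}

\subsection{Any number of variables}

\begin{proof}[Proof of Theorem~\ref{thm:range}(1)]
As $m$-th powers span $S^mV$, we can choose $Z$ with $v_1^m,\dots,v_r^m$ linearly independent. Take forms $L_i$ of degree $m$ with $L_i(v_j)=\delta_{ij}$. The tensors $L_i\,\omega$, with $\omega$ constant, show that $Z$ is $b$-independent for every $b$. Also $Z$ imposes independent conditions on forms of degree $m$, hence of degree $d$. By Proposition~\ref{prop:example}, it remains to show $\Bs_a(Z)=Z$.

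The $L_i$ and the forms $g$ of degree $m$ vanishing on $Z$ together span $S^mV^*$. So the open sets $\{L_i\ne0\}$ and $\{g\ne0\}$ cover $\PP V$. The kernel of $\ev_a$ contains
\[
g\,\omega\quad(\omega\in\bw aV)\qquad\text{and}\qquad
L_i\,v_i\wedge\eta\quad(\eta\in\bw{a-1}V).
\]
On $\{g\ne0\}$ we get the equations $\omega\wedge x=0$ for all $\omega$. On $\{L_i\ne0\}$ we get the linear equations $v_i\wedge\eta\wedge x=0$ for all $\eta$. Since $1\le a\le n$, the former define the empty set and the latter define the reduced point $[v_i]$.
\end{proof}

\subsection{Newton interpolation}
For $n=2,3$ we may now write $r=\binom{m+n}n+k$ with $k\ge1$. We shall prove independence by ordering the points so that, at each point, the tensors vanishing at all earlier points take every value.

Identify $x\in U=\langle e_1,\dots,e_n\rangle=\CC^n$ with the point $[e_0+x]$. Identify $V/\CC(e_0+x)$ with $U$, so that $e_0$ becomes $-x$. Let $g$ be a polynomial on $U$ of degree at most $m$, homogenized to degree $m$. For $p\in U$, $\omega\in\bw aU$ and $\eta\in\bw{a-1}U$, the tensors $g\,\omega$ and $-g\,(e_0+p)\wedge\eta$ have values
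\begin{equation}\label{eq:fields}
g(x)\,\omega\qquad\text{and}\qquad g(x)\,(x-p)\wedge\eta .
\end{equation}
We name these tensors by their values. If $\deg g<m$, they vanish on the hyperplane $x_0=0$.

Order $\NN^n$ componentwise, where $0\in\NN$, and put $|p|=\sum p_i$. Define
\[
\Delta_\ell=\{p\in\NN^n:|p|=\ell\},\qquad T_\ell=\{p\in\NN^n:|p|\le\ell\}.
\]
The Newton polynomial $B_p(x)=\prod_i\binom{x_i}{p_i}$ has degree $|p|$, and for $q\in\NN^n$
\begin{equation}\label{eq:newton}
B_p(q)\ne0\iff p\le q.
\end{equation}
Ordering points by $|p|$, we see that $T_\ell$ imposes independent conditions on polynomials of degree at most $\ell$.

\begin{lemma}\label{lem:newton}
Let $n\ge2$ and $\ell\le m$. Let $S_1,\dots,S_k$ be disjoint subsets of $\Delta_\ell$, each made of $n$ affinely independent points, and let $q^{(j)}$ be the componentwise maximum of $S_j$. Suppose that for every $j$
\begin{equation}\label{eq:below}
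\{p\in\Delta_\ell:p\le q^{(j)}\}\subseteq S_1\cup\dots\cup S_j .
\end{equation}
Then $T_\ell\cup\{q^{(1)},\dots,q^{(k)}\}$ is a $1$-independent set of $\binom{\ell+n}n+k$ points. The tensors \eqref{eq:fields} with $\deg g\le\ell$ suffice to span all values on it.
\end{lemma}

\begin{proof}
The tensors $B_p\,e_i$ with $p\in T_\ell$ span all values on $T_\ell$. At $q^{(j)}$ use the $n$ tensors $B_p(x)(x-p)$ with $p\in S_j$. They vanish on $T_\ell$ by \eqref{eq:newton}, and at $q^{(1)},\dots,q^{(j-1)}$ by \eqref{eq:below}. Their values at $q^{(j)}$ are nonzero multiples of the vectors $q^{(j)}-p$. These form a basis of $U$, since $|q^{(j)}|>\ell$ places $q^{(j)}$ outside the affine hyperplane spanned by $S_j$.
\end{proof}

\subsection{Three variables}

\begin{proof}[Proof of Theorem~\ref{thm:range}(2)]
The hypothesis is $2k\le m$, so $m\ge2$. Put
\[
M_0=b_1e_1+b_2e_2,\qquad b_i=\prod_{j=0}^{m-1}(x_i-jx_0).
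\]
Its scheme of eigenvectors $\Gamma$ is defined by $x_0b_1$, $x_0b_2$ and $x_2b_1-x_1b_2$. In the chart $x_0=1$ this is the reduced grid $\{0,\dots,m-1\}^2$. At a point at infinity one of the $b_i$ is a unit, so the equations become
\[
x_0=x_1x_2(x_1^{m-1}-x_2^{m-1})=0.
\]
They define a set $\Gamma_\infty$ of $m+1$ reduced points. Moreover $\Gamma$ imposes independent conditions in degree $d$: binary forms take any values on $\Gamma_\infty$, and multiples of $x_0$ take any values on the grid, which lies in $T_{d-1}$.

Choose a set $Y\subseteq\{1,\dots,m-1\}$ of $k$ integers, no two consecutive, for instance $\{1,3,\dots,2k-1\}$. Then
\[
Z_0=\Gamma_\infty\cup T_{m-1}\cup\{(y,m-y):y\in Y\}
\]
is a subset of $\Gamma$ with $r$ points. Binary forms of degree $m$ times constant vectors span all values on $\Gamma_\infty$. For the remaining points apply Lemma~\ref{lem:newton} with $\ell=m-1$ to the disjoint pairs
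\[
S_y=\{(y-1,m-y),\ (y,m-1-y)\},\qquad y\in Y.
\]
Condition \eqref{eq:below} holds because $S_y$ is the set of all points of $\Delta_{m-1}$ below $(y,m-y)$. The tensors supplied by the lemma vanish on $\Gamma_\infty$, so $Z_0$ is $1$-independent. Since $M_0$ vanishes on $Z_0$, the scheme $\Bs_1(Z_0)$ is contained in $\Gamma$. Proposition~\ref{prop:example} shows that the algorithm succeeds.

If $3k\le m+1$, take $Y=\{1,4,\dots,3k-2\}$. We show that $\Bs_1(Z_0)=Z_0$. A point $q\in\Gamma\setminus Z_0$ is a grid point with $|q|\ge m$. The points of $\Delta_{m-1}$ below $q$ form a run of at least two consecutive points, with maximum $q$. This run is not one of the pairs $S_y$, as $q\notin Z_0$. The pairs are separated by gaps, so the run contains a point $p$ lying in no $S_y$. Then $B_p(x)(x-p)$ vanishes on $Z_0$ but not at $q$.
\end{proof}

\subsection{Four variables}
Let $n=3$ and $t=\binom{m+2}2$. Then $h=3\binom{m+3}3+t$, so $3r\le h$ means $3k\le t$. The next two lemmas provide the two examples required by Proposition~\ref{prop:example}.

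\begin{lemma}\label{lem:tiles}
If $3k\le t$, some set of $\binom{m+3}3+k$ points is $1$-independent.
\end{lemma}

\begin{proof}
Draw $\Delta_m$ as the triangle $\{(b,c)\in\NN^2:b+c\le m\}$ by dropping the first coordinate. Starting at the bottom, cut it into horizontal strips of three rows; the last strip may have fewer. Discard the last strip if it is a single point. From each strip cut off, from the left, boxes of width two until a triangle of three or six points remains. Divide these tiles into black and white triples as shown:
\[
\begin{matrix}\bullet&\bullet\\ \circ&\bullet\\ \circ&\circ\end{matrix}
\qquad\qquad
\begin{matrix}\phantom{\circ}&\\ \circ&\\ \circ&\circ\end{matrix}
\qquad\qquad
\begin{matrix}\circ&&\\ \bullet&\bullet&\\ \circ&\bullet&\circ\end{matrix}
\]
This gives $\lfloor t/3\rfloor$ disjoint non-collinear triples. List the strips from the bottom, the tiles in a strip from the left, and black before white within a tile.

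The points of $\Delta_m$ below the maximum of a triple $S$ are those with
\[
b\le\max_Sb,\qquad c\le\max_Sc,\qquad b+c\ge\min_S(b+c).
\]
For a black triple these are just its own three points. For a white triple, the first two inequalities confine them to its own tile and earlier tiles. So \eqref{eq:below} holds, and Lemma~\ref{lem:newton} applies to the first $k$ triples with $\ell=m$.
\end{proof}

\begin{lemma}\label{lem:colors}
If $3k\le t+m+1$, there is a $2$-independent set $Z_0\subset T_{m+1}$ of $\binom{m+3}3+k$ points with $\Bs_2(Z_0)=Z_0$.
\end{lemma}

\begin{proof}
Color $q\in\Delta_{m+1}$ by $q_2+2q_3$ modulo $3$. Points differing by $e_i-e_j$, with $i\ne j$, have different colors. Apart from the three corners $(m+1)e_i$, the set $\Delta_{m+1}$ has $t+m-1>3(k-1)$ points. So there is a set $Y$ of $k$ non-corner points of one color. Put $Z_0=T_m\cup Y$.

For $p\in\Delta_m$ and $\{i,j,l\}=\{1,2,3\}$ consider the tensor
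\[
N_{p,l}=B_p(x)\,(x-p)\wedge e_l .
\]
Its eigenvector equations on $\PP V$ are $B_p\cdot(x_i-p_ix_0)=B_p\cdot(x_j-p_jx_0)=0$. Up to nonzero constants they are the homogenizations of
\begin{equation}\label{eq:two}
B_{p+e_i}=B_{p+e_j}=0 .
\end{equation}

The tensors $g\,\omega$ span all values on $T_m$. Let $q\in Y$, let $q_i>0$ and $l\ne i$, and put $p=q-e_i$. The coloring gives $p+e_j\notin Y$, so $N_{p,l}$ vanishes on $Z_0\setminus\{q\}$. Its value at $q$ is $q_i\,e_i\wedge e_l$. Since $q$ is not a corner, there are at least two choices of $i$, and these values span $\bw2U$. Thus $Z_0$ is $2$-independent.

Now let $u\in\Delta_{m+1}\setminus Y$ and write $u=p+e_i$ with $p\in\Delta_m$. By the coloring, $p+e_j\notin Y$ for some $j\ne i$. Then \eqref{eq:two} shows that $N_{p,l}$ vanishes on $Z_0$, and that the homogenization of $B_u$ is an equation of $\Bs_2(Z_0)$.

The equations of the three corners already cut out the reduced grid $\{0,\dots,m\}^3$, with no points at infinity. By \eqref{eq:newton}, it remains to find, below each grid point $x\notin Z_0$, some $u\in\Delta_{m+1}\setminus Y$. If $|x|=m+1$, take $u=x$. Otherwise choose $w\le x$ in $\Delta_{m+2}$. Its coordinates are at most $m$, so two of them, $w_i$ and $w_j$, are positive. The points $w-e_i$ and $w-e_j$ have different colors, so one of them is not in $Y$.
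\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(3) and of its exactness]
A subset of $T_{m+1}$ imposes independent conditions in degree $d$. So for $3r\le h$ the two lemmas verify the hypotheses of Proposition~\ref{prop:example} with $s=r$.

Suppose now that $m\ge2$ and $3r>h$. The tensors $x\mapsto g(x)x$, with $g\in S^{m-1}V^*$, lie in $\ker\ev_1$. The factorization of $P_f$ therefore gives
\[
\rank P_f\le\rank\ev_1\le4\binom{m+3}3-\binom{m+2}3=h .
\]
As $m\ge2$, Lemma~\ref{lem:colors} allows $k=\lfloor t/3\rfloor+1$. Hence $\lfloor h/3\rfloor+1$ general points are $2$-independent, and $\rank\ev_2>h$ for our set $Z$. It follows that $\ker P_f\not\subset\ker\ev_2$, that is, $Z\not\subset Z'$.
\end{proof}

\subsection{The quintic and the pentahedron}
Theorem~\ref{thm:range} includes the cases $(n,d,r)=(2,5,7)$ and $(3,3,5)$. In both, uniqueness shows that the map $V^r\to S^dV$, $(v_i)\mapsto\sum v_i^d$, is generically finite onto its image. Its source and target have the same dimension, $21$ and $20$ respectively, so it is dominant. Thus a general ternary quintic is uniquely a sum of seven fifth powers (Hilbert, Richmond, Palatini), and a general quaternary cubic is uniquely a sum of five cubes (Sylvester). The algorithm finds both decompositions, and the machine checks of \cite{OO,AGMO} are not needed to prove it.

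\end{document}
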